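\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bB}{{\mathbb S}}
\newcommand{\PN}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\z}{\zeta}

\title[Bergman type operators on multipliers]{On Bergman type operators and multipliers\\ of holomorphic Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cascante, F\`abrega and Ortega: operators of Bergman type are isomorphisms between spaces of pointwise multipliers of holomorphic Triebel-Lizorkin spaces. Their fractional Leibniz formula is replaced by the ordinary product rule and Hardy's inequality on a segment.
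\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the action of operators of Bergman type on the pointwise multipliers of Hardy-Sobolev spaces, and more generally of holomorphic Triebel-Lizorkin spaces, on the unit ball $\B$ of $\C^n$. Our aim is a short proof of the isomorphism theorem of Cascante, F\`abrega and Ortega \cite{CFO1}.

Write $H(\B)$ for the holomorphic functions on $\B$, and $g=\sum_j g_j$ for the homogeneous expansion of $g\in H(\B)$. The radial derivative is $Rg=\sum_j jg_j$, and $(1+R)^\alpha g=\sum_j(1+j)^\alpha g_j$. Let $\nu$ and $\sigma$ be the normalized Lebesgue measures on $\B$ and on the sphere $\bB$. For $N>0$, let $\nu_N$ be the probability measure proportional to $(1-|w|^2)^{N-1}d\nu(w)$, and put $\nu_0=\sigma$. The operators in question are
\begin{equation}\label{eqn:integral}
\PN^{N,M}(g)(z)=\int\frac{g(w)}{(1-z\overline w)^{n+M}}\,d\nu_N(w),\qquad N\ge0,\quad M>-n.
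\end{equation}
The integral is defined for holomorphic $g\in L^1(\nu_N)$ if $N>0$, and for $g\in H^1$ if $N=0$. For these functions it equals
\begin{equation}\label{eqn:series}
\PN^{N,M}(g)=\sum_{j\ge0}\frac{(n+M)_j}{(n+N)_j}\,g_j,\qquad (x)_j=\frac{\Gamma(x+j)}{\Gamma(x)}
\end{equation}
(see Lemma \ref{lem:factor}). We use \eqref{eqn:series} to define $\PN^{N,M}$ on all of $H(\B)$, for any $N,M>-n$.

The Triebel-Lizorkin spaces $F^{p,q}_s$ are recalled in Section \ref{sec:prelim}. For $q=2$ they are the Hardy-Sobolev spaces $H^p_s=(1+R)^{-s}H^p$, and for $q=p$ the Besov spaces. By $Mult(X\to Y)$ we mean the space of functions $g$ with $gX\subset Y$, under the operator norm, and $Mult(X)=Mult(X\to X)$. With $k_s=\max([s],0)+1$, let
$$
CF^{p,q}_s=\left\{g\in H(\B):\,(1+R)^{k_s}g\in Mult(F^{p,q}_s\to F^{p,q}_{s-k_s})\right\},
$$
normed by the multiplier norm of $(1+R)^{k_s}g$. Testing on the constant $1$ shows that $CF^{p,q}_s\subset F^{p,q}_s$. The following is Theorem 1.1 of \cite{CFO1}.

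\begin{thm}\label{thm:CFO}
Suppose that $1<p,q<\infty$, $0\le s\le n/p$, $N\ge0$ and $M>-n$. Let $s'<s$ be such that $s'>-N$, or else $s'=N=0$ and $q\le2$. Then $\PN^{N,M}$ is a bijection
\begin{enumerate}
\item from $Mult(F^{p,q}_s\to F^{p,q}_{s'})$ onto $Mult(F^{p,q}_s\to F^{p,q}_{s'+N-M})$, when $N-M<s-s'$;
\item from $CF^{p,q}_s$ onto $Mult(F^{p,q}_s\to F^{p,q}_{s+N-M})$, when $N<M$;
\item from $Mult(F^{p,q}_s\to F^{p,q}_{s-N+M})$ onto $CF^{p,q}_s$, when $N>M$.
\end{enumerate}
\end{thm}

The condition relating $s'$ and $N$ serves only to make the integral \eqref{eqn:integral} meaningful on $F^{p,q}_{s'}$. With the definition \eqref{eqn:series} it can be dropped, and the three assertions merge into one. Put
$$
X_0=CF^{p,q}_s,\qquad X_\tau=Mult(F^{p,q}_s\to F^{p,q}_{s-\tau})\quad(\tau>0).
$$

\begin{thm}\label{thm:main}
Let $1<p,q<\infty$ and $s,\alpha\in\R$. Let $\Lambda$ be either $\PN^{N,M}$, with $N,M>-n$ and $M-N=\alpha$, or $(1+R)^\alpha$. If $\tau\ge0$ and $\tau+\alpha\ge0$, then $\Lambda$ is an isomorphism from $X_\tau$ onto $X_{\tau+\alpha}$.
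\end{thm}

The proof in \cite{CFO1} rests on a fractional Leibniz formula for $f\,\PN^{N,M}(g)$ with an error term. The formula comes from a Taylor expansion of the Bergman kernel and integration by parts in the ball. The error is controlled by two-point kernel estimates and bounds for integral operators on tent spaces, and the inverse of $\PN^{N,M}$ is constructed separately.

We avoid these steps by the following observation. Up to derivatives of integer order, $\Lambda$ is a fractional integral along radii. After enough derivatives have been taken, being a multiplier is a condition on size alone, so the fractional integral may be replaced by a positive majorant. There is such a majorant $h$ that solves a \emph{first order} equation $(c+R)h=\psi$, where $\psi$ is already known to be a multiplier. The function $h$ is not holomorphic, but the ordinary product rule still applies to $fh$. One short induction (Proposition \ref{prop:key}) then treats both the integer and the fractional orders. Besides classical formulas in the ball, we use only the three standard properties of $F^{p,q}_s$ listed in Proposition \ref{prop:facts}, all of which are also used in \cite{CFO1}.

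Combining the product rule with interpolation is a classical device for Sobolev multipliers (see \cite{MS}), and it appears in \cite{CFO1} for derivatives of integer order. Representing fractional integrals by radial averages goes back to Hardy and Littlewood \cite{HL}. An analogue of Theorem \ref{thm:main} for $L^2$ Sobolev spaces on $\R^n$ is due to Lemari\'e-Rieusset and Gala \cite{LG}. The authors of \cite{CFO1} returned to the subject in \cite{CFO2}, which studies fractional differential operators such as $(1+R)^\alpha$ on these multiplier spaces, and we claim no novelty for that case of the statement. We know \cite{CFO2} only from its abstract and opening lines, so our comparison of methods refers to \cite{CFO1}.

We also recover the description of the multipliers of $H^p_s$ given in \cite[Theorem 1.2]{CFO1}. Here $\mathcal C_s=\PN^{0,-s}$.

\begin{thm}\label{thm:HS}
Let $1<p<\infty$, $0<s\le n/p$ and $g\in H(\B)$. The following conditions are equivalent.
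\begin{enumerate}
\item $g\in Mult(H^p_s)$.
\item $g$ is bounded and $g=\mathcal C_s(h)$ for some $h\in Mult(H^p_s\to H^p)$.
\item $g$ is bounded and $\PN^{0,s}(g)\in Mult(H^p_s\to H^p)$.
\end{enumerate}
\end{thm}

Section \ref{sec:prelim} collects the background on the spaces and their multipliers. In Section \ref{sec:operator} we write $\Lambda$ as a radial integral. Theorems \ref{thm:CFO} and \ref{thm:main} are proved in Section \ref{sec:mult}, and Theorem \ref{thm:HS} in Section \ref{sec:HS}. The last section contains the proof of the form of Hardy's inequality that we use.

\section{Preliminaries}\label{sec:prelim}

From now on $1<p,q<\infty$ and $s\in\R$ are fixed, and $p,q$ are omitted from the notation. We put $\delta(z)=1-|z|$ and $p'=p/(p-1)$.

\subsection{Tent spaces and Triebel-Lizorkin spaces}

For $\z\in\bB$, let $\Gamma(\z)=\{z\in\B:\,|1-z\overline\z|<2(1-|z|^2)\}$.

\begin{defn}
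For $t\in\R$, the tent space $T_t$ is the space of measurable functions $\varphi$ on $\B$ with
$$
\|\varphi\|_{T_t}^p=\int_\bB\left(\int_{\Gamma(\z)}|\varphi|^q\,\delta^{-tq-n-1}\,d\nu\right)^{p/q}d\sigma(\z)<\infty.
$$
The space $F_t=F^{p,q}_t$ is the set of $f\in H(\B)$ with $\|f\|_{F_t}=\|(1+R)^kf\|_{T_{t-k}}<\infty$, where $k>t$ is a nonnegative integer.
\end{defn}

Note that $\delta^aT_t=T_{t+a}$. The next facts can be found in Ortega and F\`abrega \cite{OF1,OF2}. See in particular \cite[Theorem 4.1]{OF2} for (ii) and \cite[Corollary 3.4]{OF1} for (iii).

\begin{prop}\label{prop:facts}\quad
\begin{enumerate}
\item $F_t$ is a Banach space, continuously embedded in $H(\B)$, and all admissible values of $k$ give equivalent norms.
\item The Besov embeddings $B^1_{t+n/p'}\subset F_t\subset B^\infty_{t-n/p}$ hold. We need them in the form
\begin{align}
\|f\|_{F_t}&\lesssim\int_\B|(1+R)^kf|\,\delta^{k-t-n/p'-1}d\nu, &&k>t+n/p',\ k\ge0,\label{eqn:emb1}\\
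|f(z)|&\lesssim\delta(z)^{t-n/p}\,\|f\|_{F_t}, &&t<n/p.\label{eqn:emb2}
\end{align}
\item For the complex method of interpolation, $(F_{t_0},F_{t_1})_{[\theta]}=F_t$, where $t=(1-\theta)t_0+\theta t_1$ and $0<\theta<1$.
\end{enumerate}
\end{prop}

By (i), the spaces $F_t$ decrease as $t$ grows, $F_t=H(\B)\cap T_t$ for $t<0$, and $f\in F_t$ if and only if $(1+R)f\in F_{t-1}$. Hence, for $f\in H(\B)$,
\begin{equation}\label{eqn:stepF}
f\in F_t\iff f,\,Rf\in F_{t-1}.
\end{equation}

For a function that is not holomorphic we put $Rh(z)=\frac{d}{dr}h(rz)|_{r=1}$. This extends the earlier definition, and $R(fh)=fRh+hRf$. For large weights, the implication from right to left in \eqref{eqn:stepF} does not require holomorphy.

\begin{lem}\label{lem:hardy}
Let $t\le-n-1$, and let $h$ and $Rh$ be continuous on $\B$. If $h,\,Rh\in T_{t-1}$, then $h\in T_t$.
\end{lem}

This is Hardy's inequality on each radius. Its short proof is in Section \ref{sec:hardy}.

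\subsection{Multipliers along the scale}

The letter $E$ will stand for either of the two scales $(F_t)_t$ and $(T_t)_t$.

\begin{defn}
For $\tau\ge0$, let $\M_\tau(E)$ be the set of continuous functions $h$ on $\B$ such that
$$
|h|\lesssim\delta^{-\tau}\qquad\text{and}\qquad hF_t\subset E_{t-\tau}\quad\text{for all }t\le s.
$$
\end{defn}

The elements of $\M_\tau(F)$ are holomorphic, because $1\in F_t$. For $t<0$ the inclusion follows from the growth condition. Indeed, in that range $F_t=H(\B)\cap T_t$, so
\begin{equation}\label{eqn:base}
|h|\lesssim\delta^{-\tau},\ t<0\quad\Longrightarrow\quad hF_t\subset E_{t-\tau},
\end{equation}
where $h$ is assumed holomorphic if $E=F$.

The next lemma is known, and we repeat the argument from \cite[Section 2]{CFO1}. For Hilbert spaces, a proof of the inclusions by another method is given in \cite{AHMR}.

\begin{lem}\label{lem:scale}
If $\tau\ge0$, then $Mult(F_s\to F_{s-\tau})=\M_\tau(F)$.
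\end{lem}

\begin{proof}
One inclusion is trivial. Let $gF_s\subset F_{s-\tau}$. Multiplication by $g$ is bounded, by the closed graph theorem. We first check that $|g|\lesssim\delta^{-\tau}$.

If $\tau=0$, this holds because each value $g(z)$ is an eigenvalue of the adjoint operator, with evaluation at $z$ as an eigenvector. If $\tau>0$ and $s>n/p$, apply \eqref{eqn:emb2} to $g\in F_{s-\tau}\subset F_{n/p-\tau}$. If $\tau>0$ and $s\le n/p$, let $L=n/p-s+1$ and $f_z(w)=(1-w\overline z)^{-L}$. By \eqref{eqn:emb1} and \cite[Proposition 1.4.10]{Ru},
$$
\|f_z\|_{F_s}\lesssim\int_\B\frac{\delta(w)^{k-s-n/p'-1}}{|1-w\overline z|^{L+k}}\,d\nu(w)\lesssim\delta(z)^{-1}.
$$
Then \eqref{eqn:emb2} gives
$$
|g(z)|\,\delta(z)^{-L}\lesssim|(gf_z)(z)|\lesssim\delta(z)^{s-\tau-n/p}\|f_z\|_{F_s}\lesssim\delta(z)^{-L-\tau}.
$$

By \eqref{eqn:base}, multiplication by $g$ is now bounded from $F_t$ to $F_{t-\tau}$ for every $t<0$, as well as for $t=s$. Interpolation gives the remaining values $t\le s$.
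\end{proof}

\section{The operator $\PN^{N,M}$ as a radial integral}\label{sec:operator}

The operators \eqref{eqn:series} are the usual fractional radial derivatives of \cite[Chapter 1]{Zhu}, and the formulas of this section are classical.

\begin{lem}\label{lem:factor}\quad
\begin{enumerate}
\item Whenever the integral \eqref{eqn:integral} is defined, it equals \eqref{eqn:series}.
\item Let $\Lambda$ and $\alpha$ be as in Theorem \ref{thm:main}, and let $k$ be a positive integer with $\beta:=k-\alpha\ge1$. Then $\Lambda=WQ$ on $H(\B)$, where $Q$ is a product of $k$ operators of the form $c_i+R$ with $c_i>0$, and, for some $c>0$,
\begin{equation}\label{eqn:W}
Wu(z)=\int_0^1\omega(r)\,u(rz)\,dr,\qquad|\omega(r)|\lesssim r^{c-1}(1-r)^{\beta-1}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Put $a=n+N$ and $b=n+M$. Expanding the kernel shows that the integral \eqref{eqn:integral} equals $\sum_j(b)_jG_j(z)$, where $G_j(z)=\frac1{j!}\int g(w)(z\overline w)^jd\nu_N(w)$ is homogeneous of degree $j$ and does not depend on $M$. For $M=N$ the integral reproduces $g$ (see \cite[Chapters 2 and 4]{Zhu}). Thus $G_j=g_j/(a)_j$, which proves (i).

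For $\Lambda=\PN^{N,M}$ we have $b+\beta=a+k$, so the beta integral gives
$$
\frac{(b)_j}{(a)_j}=\frac{\Gamma(a)}{\Gamma(b)\Gamma(\beta)}\int_0^1r^{j}\,r^{b-1}(1-r)^{\beta-1}dr\;\prod_{i=0}^{k-1}(a+i+j).
$$
This is (ii), with $c=b$. For $\Lambda=(1+R)^\alpha$ we take $c=1/2$ and use
\[
(1+j)^\alpha=\frac{1}{\Gamma(\beta)}\int_0^1r^j\Big(\log\frac1r\Big)^{\beta-1}dr\;(1+j)^k.\qedhere
\]
\end{proof}

For $c>0$ and $\psi$ continuous on $\B$, define the continuous function
$$
A_c\psi(z)=\int_0^1r^{c-1}\psi(rz)\,dr.
$$
Differentiating $\rho^cA_c\psi(\rho z)=\int_0^\rho x^{c-1}\psi(xz)\,dx$ at $\rho=1$, we get
\begin{equation}\label{eqn:ode}
(c+R)A_c\psi=\psi.
\end{equation}
On $H(\B)$, the operator $A_c$ is the inverse of $c+R$. Moreover, since $2\delta(rz)\ge(1-r)+\delta(z)$, for $\tau>0$ we have
\begin{equation}\label{eqn:growth}
|\psi|\lesssim\delta^{-\tau-1}\quad\Longrightarrow\quad|A_c\psi|\lesssim\delta^{-\tau}.
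\end{equation}

\section{Radial integrals of pointwise multipliers}\label{sec:mult}

\subsection{The operator $A_c$ on multipliers}

We will use the following proposition once for each of the two scales.

\begin{prop}\label{prop:key}
Let $c>0$ and $\tau\ge0$. Suppose that $E=F$, or that $E=T$ and $\tau\ge s+n+1$. Let $\psi\in\M_{\tau+1}(E)$ and $h=A_c\psi$. If $\tau=0$, assume also that $h$ is bounded. Then $h\in\M_\tau(E)$.
\end{prop}

\begin{proof}
We have $|h|\lesssim\delta^{-\tau}$, by \eqref{eqn:growth} or by assumption. So the inclusion $hF_t\subset E_{t-\tau}$ holds for $t<0$, by \eqref{eqn:base}. It is therefore enough to show that it passes from $t-1$ to $t$ whenever $t\le s$.

Let $f\in F_t$. Since $f,\,Rf\in F_{t-1}$, the functions $fh$ and $hRf$ lie in $E_{t-\tau-1}$ by the induction hypothesis. So does $f\psi$, because $\psi\in\M_{\tau+1}(E)$. By \eqref{eqn:ode},
$$
R(fh)=f\psi-c\,fh+hRf\in E_{t-\tau-1}.
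$$
Thus both $fh$ and $R(fh)$ belong to $E_{t-\tau-1}$. We conclude that $fh\in E_{t-\tau}$, by \eqref{eqn:stepF} if $E=F$, and by Lemma \ref{lem:hardy} if $E=T$.
\end{proof}

The scale $F$ gives the operators of integer order.

\begin{cor}\label{cor:integer}
Let $c>0$, $\tau\ge0$ and $g\in H(\B)$. Then $g\in X_\tau$ if and only if $(c+R)g\in X_{\tau+1}$.
\end{cor}

\begin{proof}
Assume first that $\tau>0$, so that $X_\tau=\M_\tau(F)$ by Lemma \ref{lem:scale}. If $g\in\M_\tau(F)$ and $f\in F_s$, then
\begin{equation}\label{eqn:product}
f\,(c+R)g=(c+R)(fg)-gRf\in F_{s-\tau-1},
\end{equation}
and so $(c+R)g\in X_{\tau+1}$. The converse is Proposition \ref{prop:key} with $E=F$ and $\psi=(c+R)g$.

For $\tau=0$, the definition of $X_0$ and the case just proved give
\begin{align*}
g\in X_0&\iff(1+R)^{k_s}g\in X_{k_s}\\
&\iff(1+R)^{k_s}(c+R)g\in X_{k_s+1}\iff(c+R)g\in X_1.\qedhere
\end{align*}
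\end{proof}

The scale $T$ gives the fractional integrals.

\begin{cor}\label{cor:fractional}
Let $W$ be as in \eqref{eqn:W}, with $c>0$ and $\beta\ge1$. If $\tau>0$ and $\tau\ge s+n+1$, then $W$ maps $X_{\tau+\beta}$ into $X_\tau$.
\end{cor}

\begin{proof}
Let $u\in X_{\tau+\beta}$. By Lemma \ref{lem:scale}, $|u|\lesssim\delta^{-\tau-\beta}$ and $uF_t\subset F_{t-\tau-\beta}$ for all $t\le s$. The index $t-\tau-\beta$ is negative, so $uF_t\subset T_{t-\tau-\beta}$. Hence
$$
\psi:=\delta^{\beta-1}|u|\in\M_{\tau+1}(T),
$$
and Proposition \ref{prop:key} shows that $A_c\psi\in\M_\tau(T)$. Since $1-r\le\delta(rz)$ and $\beta\ge1$,
$$
|Wu(z)|\lesssim\int_0^1r^{c-1}\delta(rz)^{\beta-1}|u(rz)|\,dr=A_c\psi(z).
$$
Therefore, for every $f\in F_s$, we have $f\,Wu\in H(\B)\cap T_{s-\tau}=F_{s-\tau}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:CFO} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
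Write $\Lambda=WQ$ as in Lemma \ref{lem:factor}, with $\beta=k-\alpha\ge1$. Fix a positive integer $m$ with $\tau+\alpha+m\ge s+n+1$, and let $g\in X_\tau$. By Corollary \ref{cor:integer},
$$
u:=(1+R)^mQg\in X_{\tau+k+m}=X_{(\tau+\alpha+m)+\beta}.
$$
The operators $W$ and $R$ commute, so Corollary \ref{cor:fractional} gives
$$
(1+R)^m\Lambda g=Wu\in X_{\tau+\alpha+m}.
$$
As $\tau+\alpha\ge0$, Corollary \ref{cor:integer}, applied $m$ times, shows that $\Lambda g\in X_{\tau+\alpha}$.

The inverse of $\Lambda$ on $H(\B)$ is $\PN^{M,N}$ or $(1+R)^{-\alpha}$. It is an operator of the same kind, with $-\alpha$ in place of $\alpha$, and so it maps $X_{\tau+\alpha}$ into $X_\tau$. Thus $\Lambda$ is a bijection between these spaces. Both are Banach spaces continuously embedded in $H(\B)$, where $\Lambda$ and its inverse are continuous. The closed graph theorem shows that $\Lambda$ is an isomorphism.
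\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CFO}]
Take $\alpha=M-N$ in Theorem \ref{thm:main}. Assertions (i), (ii) and (iii) are the cases $\tau=s-s'$, $\tau=0$ and $\tau=N-M$, respectively.
\end{proof}

\section{The multipliers of $H^p_s$}\label{sec:HS}

The next description is known. See \cite{OF3} for Hardy-Sobolev spaces and \cite[Section 4]{CFO1} for general $q$. It corresponds to the case $\tau=0$ of Proposition \ref{prop:key}.

\begin{prop}\label{prop:algebra}
$Mult(F_s)=H^\infty\cap X_0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:scale}, $Mult(F_s)=\M_0(F)$. If $g\in\M_0(F)$, then $g$ is bounded, and \eqref{eqn:product} with $\tau=0$ gives $(1+R)g\in X_1$. So $g\in X_0$, by Corollary \ref{cor:integer}. Conversely, if $g\in H^\infty\cap X_0$, then $\psi=(1+R)g\in X_1=\M_1(F)$, and $g=A_1\psi$ is bounded. Proposition \ref{prop:key} gives $g\in\M_0(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
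Take $q=2$, so that $F_t=H^p_t$ (see \cite{AB,OF1}) and $X_s=Mult(H^p_s\to H^p)$. Since $0<s<n$, Theorem \ref{thm:main} applies to $\mathcal C_s=\PN^{0,-s}$ and to $\PN^{0,s}$. It gives $\mathcal C_s(X_s)=X_0$ and $\PN^{0,s}(X_0)=X_s$. As $\PN^{0,s}$ is injective on $H(\B)$, each of (ii) and (iii) says that $g\in H^\infty\cap X_0$. By Proposition \ref{prop:algebra}, this is (i).
\end{proof}

\section{Proof of Lemma \ref{lem:hardy}}\label{sec:hardy}

We follow the usual proof of Hardy's inequality by integration by parts \cite[Chapter IX]{HLP}. Put
$$
\gamma=-tq-n-1\ge0,\qquad v(\rho)=\rho^{2n-1}(1-\rho)^\gamma,\qquad G=\delta\big((2n+1)|h|+q|Rh|\big).
$$
By hypothesis, $G\in T_t$. Fix $\eta\in\bB$, and evaluate $h$, $Rh$ and $G$ at $\rho\eta$, where $0<\rho<1$. Since $-(\gamma+1)\rho\le(1-\rho)-1$,
\begin{align*}
\frac{d}{d\rho}\Big[\rho^{2n}(1-\rho)^{\gamma+1}|h|^q\Big]
&\le v\,|h|^{q-1}\Big[\big(2n(1-\rho)-(\gamma+1)\rho\big)|h|+q(1-\rho)|Rh|\Big]\\
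&\le v\,|h|^{q-1}\big(G-|h|\big).
\end{align*}
The function being differentiated is nonnegative and vanishes at $\rho=0$. Integrating over $(0,\rho_0)$ with $\rho_0<1$ therefore gives $\int_0^{\rho_0}|h|^qv\,d\rho\le\int_0^{\rho_0}|h|^{q-1}G\,v\,d\rho$. These integrals are finite, so H\"older's inequality yields
\begin{equation}\label{eqn:ray}
\int_0^{\rho_0}|h(\rho\eta)|^q\,v(\rho)\,d\rho\le\int_0^{\rho_0}G(\rho\eta)^q\,v(\rho)\,d\rho.
\end{equation}
By monotone convergence this also holds for $\rho_0=1$.

The region $\Gamma(\z)$ is the set where the convex function $|1-z\overline\z|+2|z|^2$ is less than $2$, and it contains the origin. Hence it meets the radius through $\eta$ in a segment $\{\rho\eta:0\le\rho<\rho_0(\eta)\}$. Integrating \eqref{eqn:ray} over $\eta\in\bB$ with this choice of $\rho_0$, we obtain
$$
\int_{\Gamma(\z)}|h|^q\,\delta^\gamma\,d\nu\le\int_{\Gamma(\z)}G^q\,\delta^\gamma\,d\nu.
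$$
Raising to the power $p/q$ and integrating over $\z\in\bB$ gives $\|h\|_{T_t}\le\|G\|_{T_t}<\infty$.\qed

\end{document}
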